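\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\Cut}{\operatorname{Cut}}

\begin{document}
\title[On knots that are slice in definite four-manifolds]{On knots that are slice \\ in definite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Brod by showing that the lattice obstruction to H-sliceness in $\#^n\CP$ holds for every smooth structure. We then determine which fibered two-bridge knots are $0$-bipolar, and prove that prime special alternating knots, taken up to mutation and mirroring, are linearly independent modulo $0$-bipolar knots.
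\end{abstract}

\subjclass[2020]{57K10, 57K40}
\maketitle
\thispagestyle{empty}

\section{Introduction}
In \cite{KMRS} Kjuchukova, Miller, Ray and Sakall{\i} investigated the knots that are H-slice in $\#^n\CP$. Here $K\subset S^3$ is \emph{H-slice} in a closed smooth four-manifold $Z$ if it bounds a smooth null-homologous disk in $Z^\circ=Z\setminus \mathring B^4$. They proved that if $K$ is H-slice in $\#^n\CP$ and $\sigma(K)=0$, then the double branched cover $\Sigma(K)$ bounds a positive-definite four-manifold whose intersection form is of \emph{half-integer surgery type}, that is, has a matrix
\[ \begin{pmatrix} A & I_n\\ I_n & 2I_n\end{pmatrix} . \]
Brod \cite{Brod} turned this into a finite lattice test which excludes all values of $n$ at once, and applied it to knots for which many other obstructions vanish.

The proof in \cite{KMRS} uses the standard smooth structure. A knot is \emph{$0$-positive}, in the sense of Cochran, Harvey and Horn \cite{CHH}, if it is H-slice in some smooth manifold homeomorphic to $\#^n\CP$. It is \emph{$0$-bipolar} if its mirror is $0$-positive as well. Brod raised the following problem \cite[Question 8.1]{Brod}.

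\begin{Question}\label{question}
Does the lattice obstruction apply to all $0$-positive knots of signature zero?
\end{Question}

The interest of the question comes from the programme of Manolescu and Piccirillo \cite{MP}, who propose to detect an exotic $\#^n\CP$ by finding a knot that is H-slice in it but not in the standard manifold. This requires an obstruction that depends on the smooth structure. Signatures, $\tau$ and correction terms \cite{CHH} do not, and neither does the instanton invariant $r_0$ of \cite{DISST}. The lattice obstruction was a candidate. Our main result rules it out.

We denote by $\Z^r\oplus\sqrt2\,\Z^n$ the diagonal lattice $r\langle1\rangle\oplus n\langle 2\rangle$.

\begin{thm}\label{main}
Let $Z$ be a closed, smooth, positive-definite four-manifold with $H_1(Z;\Z)=0$ and $b_2(Z)=n$. Let $K$ be a knot with $\sigma(K)=0$ which is H-slice in $Z$. Then:
\begin{enumerate}
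\item $\Sigma(K)$ bounds a smooth positive-definite four-manifold with $b_2=2n$ whose intersection form is of half-integer surgery type;
\item if $W$ is a smooth positive-definite four-manifold with $\partial W=-\Sigma(K)$ and $b_2(W)=r$, the intersection lattice of $W$ embeds in $\Z^r\oplus\sqrt2\,\Z^n$.
\end{enumerate}
\end{thm}

In particular, no knot that fails Brod's test is $0$-positive.

So far the lattice obstruction, like the instanton one, has been applied to individual knots and particular families \cite{KMRS, Brod, DISST}. We show that it is complete for all fibered two-bridge knots of signature zero. For a string of integers $b=(b_1,\dots,b_{2g})$, let $K(b)$ be the boundary of the linear plumbing of $2g$ unknotted annuli, the $i$-th having $b_i$ full twists. Our convention is that $K(1,1)$ is the right-handed trefoil, of signature $-2$. The fibered two-bridge knots are the knots $K(b)$ with all $b_i=\pm1$.

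\begin{thm}\label{twobridge}
Let $K=K(b)$ with $b_i=\pm1$ and $\sigma(K)=0$. For $n\geq0$ the following are equivalent:
\begin{enumerate}
\item $K$ is H-slice in some closed, smooth, positive-definite $Z$ with $H_1(Z;\Z)=0$ and $b_2(Z)=n$;
\item $K$ is H-slice in $\#^n\CP$;
\item a ribbon knot can be obtained by changing at most $n$ entries of $b$ from $1$ to $0$.
\end{enumerate}
\end{thm}

Ribbon two-bridge knots were classified by Lisca \cite{Lisca}, so (3) is a finite check. A $0$-bipolar knot has signature zero. Thus Theorem \ref{twobridge}, applied to $b$ and to $-b$, decides which fibered two-bridge knots are $0$-bipolar. We have not been able to extend it to all two-bridge knots.

Our second application concerns \emph{special alternating} knots. We normalise these by mirroring, so that they have an alternating diagram in which every crossing is positive.

\begin{thm}\label{special}
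Let $J$ and $J'$ be special alternating knots with $\sigma(J)=\sigma(J')$. If $J\#-J'$ is $0$-positive then $\det J\geq\det J'$, and equality implies that $J$ and $J'$ are mutants.
\end{thm}

\begin{cor}\label{independent}
Pairwise non-mutant prime special alternating knots are linearly independent in the quotient of the smooth concordance group by the subgroup of $0$-bipolar knots.
\end{cor}

For related restrictions on ribbon concordances of special alternating knots see Boninger and Greene \cite{BG}.

The argument runs as follows. In Section \ref{cover} we prove Theorem \ref{main}. The half-integer structure turns out to be homological in origin: the classes of square two are transfers, and their duals come from the infinite cyclic cover. The passage from such classes to a lattice embedding is that of Owens \cite{Owens}, as used in \cite{KMRS,Brod}. In Section \ref{characteristic} we show that a short characteristic vector forces a large part of the embedding to be standard, and we deduce Theorem \ref{special}. Characteristic vectors were used in a similar spirit by Lisca \cite{Lisca3} and by Brod. In Section \ref{fibered} we analyse the rest of the embedding for fibered two-bridge knots. The difficulty there is that we only control one of the two lattices which enter Lisca's classification. This is resolved in Proposition \ref{onesided}.

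\section{Obstructions from the double branched cover}\label{cover}

\subsection{Preliminaries on the homology of the cover}
Let $Z$ and $K$ be as in Theorem \ref{main}, and let $\Delta\subset Z^\circ$ be a null-homologous disk bounded by $K$. Write $E$ for the exterior of $\Delta$. Coefficients are integral unless specified. In the exact sequence
\[ H_2(E)\to H_2(Z^\circ)\to H_2(Z^\circ,E)\cong\Z\to H_1(E)\to H_1(Z^\circ)=0 \]
the second map is the intersection number with $\Delta$, which vanishes. Hence $H_2(E)\to H_2(Z^\circ)$ is onto, and $H_1(E)\cong\Z$ is generated by a meridian. Let $\pi\colon X\to Z^\circ$ be the double cover branched along $\Delta$, so that $\partial X=\Sigma(K)$. The first assertion below is well known, see \cite{CHH,KMRS}. It is the second one that replaces the use of the smooth structure.

\begin{lem}\label{onto}
The manifold $X$ is positive-definite with $b_2(X)=2n$. Moreover, $\pi_*\colon H_2(X)\to H_2(Z^\circ)$ is onto.
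\end{lem}

\begin{proof}
Let $\widetilde E$ be the infinite cyclic cover of $E$, and let $M=H_1(\widetilde E)$. This is a finitely generated $\Z[t^{\pm1}]$-module. Milnor's exact sequence \cite{Milnor} reads
\[ H_2(\widetilde E)\to H_2(E)\to M\xrightarrow{\ t-1\ } M\to H_1(E)\to H_0(\widetilde E)\to0 \ . \]
The surjection $H_1(E)\to H_0(\widetilde E)$ is an isomorphism, since both groups are infinite cyclic. So $t-1$ is surjective on $M$. A surjective endomorphism of a Noetherian module is injective, and therefore $H_2(\widetilde E)\to H_2(E)$ is onto. The map $\widetilde E\to Z^\circ$ factors through $X$, so $\pi_*$ is onto.

We have $H_1(X)=M/(t^2-1)M$. On $M/2M$ the map $t^2-1=(t-1)^2$ is surjective, so $H_1(X;\Z_2)=0$. Thus $b_1(X)=0$, and $b_3(X)=0$ because $\partial X$ is connected. From $\chi(X)=2(n+1)-1$ we get $b_2(X)=2n$. Finally, cap off $\Delta$ with a Seifert surface pushed into the removed ball. The $G$-signature theorem for the resulting null-homologous surface gives $\sign(X)=2\sign(Z)+\sigma(K)=2n$.
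\end{proof}

\subsection{Forms of half-integer surgery type}

\begin{proof}[Proof of Theorem \ref{main}]
By Donaldson's theorem \cite{Donaldson}, $H_2(Z^\circ)$ has an orthonormal basis $z_1,\dots,z_n$. Let $H=H_2(X)/\mathrm{Tors}$, and let $h_i\in H$ be the class of the preimage of a surface which represents $z_i$ and is transverse to $\Delta$. Then
\[ h_i\cdot h_j=2\delta_{ij}\ , \qquad x\cdot h_i=\pi_*(x)\cdot z_i \quad\text{for } x\in H \ . \]
By Lemma \ref{onto} the homomorphism
\[ \phi\colon H\to\Z^n\ ,\qquad \phi(x)=(x\cdot h_1,\dots,x\cdot h_n) \]
is onto. It follows that the span $H'$ of the $h_i$ is primitive in $H$: if a rational combination $\sum\lambda_ih_i$ lies in $H$, pairing it with a preimage of the $i$-th unit vector shows that $\lambda_i\in\Z$.

So $H/H'$ is free of rank $n$. As $\phi(H')=2\Z^n$, the map $\phi$ induces a surjection $H/H'\to\Z_2^n$. Reduction $GL_n(\Z)\to GL_n(\Z_2)$ is onto, hence some basis of $H/H'$ is sent to the standard basis of $\Z_2^n$. Lift it to $x_1,\dots,x_n\in H$. After adding elements of $H'$ we have $x_i\cdot h_j=\delta_{ij}$. The basis $x_1,\dots,x_n,h_1,\dots,h_n$ proves (1).

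For (2), apply Donaldson's theorem to $X\cup W$. The lattice $H$ and the intersection lattice of $W$ embed orthogonally in $\Z^{2n+r}$. Each $h_i$ has exactly two non-zero coordinates, equal to $\pm1$. Suppose the supports of $h_i$ and $h_j$ meet for some $i\neq j$. By orthogonality they coincide, so $h_i\equiv h_j$ modulo $2$. This contradicts $x_i\cdot h_i=1$ and $x_i\cdot h_j=0$. Hence the supports are disjoint, and the orthogonal complement of $H'$ in $\Z^{2n+r}$ is $\Z^r\oplus\sqrt2\,\Z^n$. It contains the lattice of $W$.
\end{proof}

\section{Obstructions from characteristic vectors}\label{characteristic}

\subsection{Bipartite graphs}
Let $\Gamma$ be a connected bipartite graph with $r$ edges, multiple edges being allowed. Index the standard basis of $\Z^r$ by the edges. For a vertex $\alpha$ let $\tau_\alpha\in\Z^r$ be the sum of the edges at $\alpha$. The vectors $\tau_\alpha$ generate the \emph{cut lattice} $\Cut(\Gamma)$. Its orthogonal complement is the \emph{flow lattice} $\Flow(\Gamma)$, which is even because every cycle of $\Gamma$ has even length. Recall that an element $\chi$ of a lattice is \emph{characteristic} if $\chi\cdot x\equiv x\cdot x$ modulo $2$ for all $x$.

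\begin{lem}\label{tight}
Let $\Lambda\subset\Z^r\oplus\sqrt2\,\Z^n$ be a sublattice of rank $r$ and odd determinant. Then the projection $P\colon\Lambda\to\Z^r$ is injective, with image of odd index.

Suppose further that $\Gamma$ is a connected bipartite graph with $r$ edges and parts $A$ and $B$, and that $t_\alpha\in\Lambda$ are vectors with $t_\alpha\cdot t_\beta=\tau_\alpha\cdot\tau_\beta$ for all vertices $\alpha,\beta$. If $\chi=\sum_{\alpha\in A}t_\alpha$ is characteristic in $\Lambda$, then after a signed permutation of the coordinates of $\Z^r$ we have $t_\alpha=(\tau_\alpha,0)$ for every $\alpha$.
\end{lem}

\begin{proof}
We have $P(x)\cdot P(y)\equiv x\cdot y$ modulo $2$. So the images of a basis of $\Lambda$ have odd Gram determinant, which proves the first claim.

It follows that $P(\chi)$ is characteristic in $\Z^r$, that is, all its coordinates are odd. On the other hand $\chi\cdot\chi=\sum_{\alpha\in A}\deg\alpha=r$. Changing the signs of coordinates, we get $\chi=((1,\dots,1),0)$.

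For any vertex $\alpha$ we have $t_\alpha\cdot t_\alpha=\deg\alpha=\chi\cdot t_\alpha$. Writing $t_\alpha=(d,\sqrt2\,c)$, this says
\[ \sum_{l=1}^r d_l(d_l-1)+2|c|^2=0 \ . \]
Thus $c=0$ and $d$ has entries in $\{0,1\}$. The vectors indexed by $A$ are pairwise orthogonal and their norms add up to $r$, so their supports partition the coordinates. The same holds for $B$. For $\alpha\in A$ and $\beta\in B$, the two supports share $t_\alpha\cdot t_\beta$ coordinates, and this is the number of edges joining $\alpha$ to $\beta$. Matching these coordinates with these edges gives the required permutation.
\end{proof}

\subsection{Special alternating knots}
Let $J$ be special alternating, with a reduced alternating diagram whose crossings are positive. One checkerboard surface is a Seifert surface, and its spine is a bipartite graph $\Gamma$. The Gordon--Litherland form \cite{GL} of this surface is $-\Flow(\Gamma)$, and that of the other checkerboard surface is $\Cut(\Gamma)$. Each is the intersection form of the double cover of $B^4$ branched along the pushed-in surface. Both lattices have determinant $\det J$, and the rank of $\Flow(\Gamma)$ is $-\sigma(J)$.

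We use the following theorem. The second sentence follows from Greene's result because the correction terms of $\Sigma(J)$ are determined by $\Flow(\Gamma)$ \cite{OS}.

\begin{thm}[Greene \cite{Greene}]\label{mutation}
Two alternating knots are mutants if and only if their double branched covers are orientation-preservingly homeomorphic. Two special alternating knots with isometric flow lattices are mutants. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{special}]
Let $\Gamma$ and $\Gamma'$ be the graphs of $J$ and $J'$, and set $K=J\#-J'$. By the discussion above, $-\Sigma(K)=-\Sigma(J)\#\Sigma(J')$ has a positive-definite filling with intersection lattice
\[ \Lambda=\Flow(\Gamma)\oplus\Cut(\Gamma') \ . \]
Since the signatures agree, $\Flow(\Gamma)$ and $\Flow(\Gamma')$ have the same rank. So the rank $r$ of $\Lambda$ is the number of edges of $\Gamma'$. By Theorem \ref{main} we may regard $\Lambda$ as a sublattice of $\Z^r\oplus\sqrt2\,\Z^n$.

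The sum of the $\tau_\alpha$ over one part of $\Gamma'$ is characteristic in $\Cut(\Gamma')$. It is then characteristic in $\Lambda$, because $\Flow(\Gamma)$ is even. By Lemma \ref{tight} the summand $\Cut(\Gamma')$ sits in $\Z^r$ in the standard way. Taking orthogonal complements we find
\[ \Flow(\Gamma)\subset\Flow(\Gamma')\oplus\sqrt2\,\Z^n \ , \]
and the projection to the first summand is injective. In terms of Gram matrices $Q$ and $Q'$ of the two flow lattices,
\[ Q=YQ'Y^T+2CC^T \]
with $Y$ and $C$ integral, $Y$ square and $\det Y\neq0$. Adding a non-zero positive semi-definite matrix to a positive-definite one strictly increases the determinant. Hence
\[ \det J=\det Q\geq(\det Y)^2\det Q'\geq\det J' \ . \]
If equality holds then $C=0$ and $\det Y=\pm1$. In that case the flow lattices are isometric, and Theorem \ref{mutation} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independent}]
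Write a $0$-bipolar linear combination of the given knots as $J\#-J'$, where $J$ and $J'$ are sums of these knots with no summand in common. Both are special alternating, and $\sigma(J)=\sigma(J')$. Theorem \ref{special} applies in both directions, so $J$ and $J'$ are mutants and $\Sigma(J)\cong\Sigma(J')$. The double branched cover of a prime knot is prime \cite{KT}. By uniqueness of prime decompositions and Theorem \ref{mutation}, each summand of $J$ is a mutant of a summand of $J'$, and conversely. So neither has any summand.
\end{proof}

\section{Fibered two-bridge knots}\label{fibered}

\subsection{Preliminaries on linear lattices}
The \emph{linear lattice} with weights $(a_1,\dots,a_r)$ has a basis of \emph{vertices} of squares $a_1,\dots,a_r$. Consecutive vertices pair to $\pm1$ and all other pairs are orthogonal. The signs do not affect the isometry type. We set $I=\sum(a_i-3)$.

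Let $S(b)$ be the linear lattice with weights $(2b_1,\dots,2b_{2g})$. It has odd determinant, the corresponding plumbing has boundary $-\Sigma(K(b))$, and $\sigma(K(b))=-\sign S(b)$. The vertices with $b_i>0$ span a positive-definite sublattice $S_+$, and those with $b_i<0$ span a negative-definite sublattice $S_-$. Call $b$ \emph{admissible} if all its entries are at most $1$, exactly half of them are negative, and $\sign S(b)=0$. The strings in Theorem \ref{twobridge} are admissible.

A \emph{negative run} is a maximal substring $(-c_1,\dots,-c_m)$ of negative entries of $b$. Replace the weights of each negative run by the string dual to $(2c_1,\dots,2c_m)$, and add $1$ to each weight adjacent to the run. Here two strings with entries at least $2$ are dual if the reciprocals of their negative continued fractions add up to $1$; for dual strings the values of $I$ add up to $-2$ \cite[Lemma 2.6]{Lisca}. Denote the resulting linear lattice by $\Lambda(b)$. The replacement is realised by blow-ups and blow-downs \cite{Neumann}, so the new plumbing is still bounded by $-\Sigma(K(b))$. These moves depend only on the negative entries and their positions, and hence so does
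\begin{equation}\label{difference}
\sign\Lambda(b)-\sign S(b) \ .
\end{equation}

If $b$ has no zero entry then all the weights of $\Lambda(b)$ are at least $2$, and $\Lambda(b)$ is positive-definite. Up to reversal, it is the only such string that describes the oriented lens space $-\Sigma(K(b))$. We need Lisca's theorem in the following form, which is what the proof of \cite[Theorem 1.2]{Lisca} establishes.

\begin{thm}[Lisca]\label{lisca}
Suppose that $b$ has no zero entry, that $\Lambda(b)$ has rank $r$ and embeds in $\Z^r$, and that $I(\Lambda(b))<0$. Then $K(b)$ is ribbon. \qed
\end{thm}

Now let $b$ be admissible with entries $\pm1$, and let $m_1,\dots,m_k$ be the lengths of its negative runs. The lattice $\Lambda(b)$ has rank $r=g+k$ and two kinds of vertices:
\begin{itemize}
\item a vertex $t_j$ of weight $m_j+1$ for the $j$-th negative run;
\item a \emph{positive vertex} $u$ for each entry $+1$, of weight $2+s_u$, where $s_u$ is the number of vertices $t_j$ adjacent to $u$.
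\end{itemize}
We choose signs so that $u\cdot t_j=1$ when these are adjacent, and $u\cdot u'=-1$ for adjacent positive vertices. We write $e_a$ for the standard basis vectors of $\Z^r$.

\begin{lem}\label{shape}
Let $b$ be admissible with entries $\pm1$, and suppose $\Lambda(b)\subset\Z^r\oplus\sqrt2\,\Z^n$. After changing the signs of coordinates, there is a partition of the coordinates of $\Z^r$ into blocks $G_1,\dots,G_k$ such that $t_j=\sum_{a\in G_j}e_a$. Every positive vertex has the form
\[ u=\sum_{t_j\cdot u=1}e_{a(u,j)}+\rho_u\ ,\qquad a(u,j)\in G_j \ , \]
where $\rho_u$ is of one of the following two types:
\begin{enumerate}
\item[(I)] $\rho_u=e_c-e_d$, where $c$ and $d$ are distinct coordinates of a single block, different from the coordinates $a(u,j)$;
\item[(II)] $\rho_u$ is, up to sign, a standard basis vector of $\sqrt2\,\Z^n$.
\end{enumerate}
Distinct vertices of type \emph{(II)} use distinct basis vectors of $\sqrt2\,\Z^n$.
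\end{lem}

\begin{proof}
The vector $\chi=\sum t_j$ is characteristic, since $\chi\cdot t_j=m_j+1$ and $\chi\cdot u=s_u$. Consider the graph with a central vertex joined to each of $k$ further vertices, the $j$-th by $m_j+1$ edges. It has $r$ edges. Apply Lemma \ref{tight}, assigning $\chi$ to the central vertex and the $t_j$ to the others. This gives the blocks.

Write a positive vertex as $u=(d,\sqrt2\,c)$. The entries of $d$ add up to $1$ on $G_j$ if $t_j$ is adjacent to $u$, and to $0$ otherwise. Moreover
\[ \sum_l d_l(d_l-1)+2|c|^2=u\cdot u-\chi\cdot u=2 \ . \]
If $c\neq0$, then $|c|=1$ and $d$ has entries in $\{0,1\}$. This is type (II). If $c=0$, then exactly one entry of $d$ lies outside $\{0,1\}$, and it equals $-1$ or $2$. The block sums exclude $2$. This is type (I).

Suppose two vertices $u\neq u'$ of type (II) use the same basis vector, so that $u\cdot u'=d\cdot d'\pm2$. At most one $t_j$ is adjacent to both, hence $d\cdot d'\in\{0,1\}$. Since $u\cdot u'\in\{0,-1\}$, we must have $d\cdot d'=1$ and $u\cdot u'=-1$. Then $u$ and $u'$ are adjacent and have a common neighbour, which cannot happen in a path.
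\end{proof}

\subsection{Two examples}
The knot $K(1,-1,-1,1)$ is $7_7$ up to mirroring. Its lattice has weights $(3,3,3)$ and vertices $u,t,w$, with $t=e_1+e_2+e_3$. If $u$ had type (I), its three coordinates would be odd, and $u\cdot w\equiv t\cdot w=1$ modulo $2$. So $u$ has type (II), and so has $w$. Hence the knot is not H-slice in any smooth manifold homeomorphic to $\CP$. It is H-slice in $\#^2\CP$, because $K(0,-1,-1,0)$ is trivial.

For $b=(1,1,1,1,-1,-1,1,-1,-1,1,-1,-1)$ all blocks have three elements. The first three vertices have $s_u=0$. They cannot have type (II), because the projection to $\Z^r$ is injective. So they are three independent vectors $e_c-e_d$, and by adjacency they lie in one block. This needs four coordinates. Therefore $K(b)$ is not $0$-positive.

\subsection{The general case}
We first translate embeddings of $\Lambda(b)$ into a statement about $S(b)$. Let $b$ be admissible with entries $\pm1$. Divide the basis of $\Z^r$ into ordered blocks $e_{j,0},\dots,e_{j,m_j}$, and let $R\subset\Z^r$ be the rank $g$ lattice of vectors whose entries add up to zero on each block. For a positive vertex $u$, let $o_u$ be the sum of $e_{j,0}$, if $u$ immediately precedes $t_j$, and of $e_{j',m_{j'}}$, if $u$ immediately follows $t_{j'}$. Let $p_u$ be the vertex of $S(b)$ corresponding to $u$. Identify the group $S_-$ with $R$ by sending the $i$-th vertex of the $j$-th negative run to $e_{j,i-1}-e_{j,i}$.

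\begin{lem}\label{isotropic}
The signs of the vertices of $S(b)$ can be chosen so that the following holds. Given vectors $y_u\in R$, the assignment
\[ t_j\mapsto e_{j,0}+\dots+e_{j,m_j}\ ,\qquad u\mapsto o_u+y_u \]
is an embedding of $\Lambda(b)$ in $\Z^r$ if and only if the form of $S(b)$ vanishes on the span of the vectors $p_u+y_u$. In particular, if $S_-$ has an isotropic complement in $S(b)$, then $\Lambda(b)$ embeds in $\Z^r$.
\end{lem}

\begin{proof}
For $y,y'\in R$ and positive vertices $u,u'$, set
\[ \langle y,y'\rangle=-y\cdot y'\ ,\qquad \langle p_u,y\rangle=-o_u\cdot y\ ,\qquad \langle p_u,p_{u'}\rangle=u\cdot u'-o_u\cdot o_{u'} \ . \]
The $o_u$ are pairwise orthogonal, of norms $s_u$. So these formulas define a linear lattice with weights $2b_i$, which we identify with $S(b)$. Then
\[ \langle p_u+y_u,\,p_{u'}+y_{u'}\rangle=u\cdot u'-(o_u+y_u)\cdot(o_{u'}+y_{u'}) \ . \]
The assignment preserves all pairings that involve some $t_j$, whatever the $y_u$. This proves the equivalence. Every complement of $S_-$ has a basis of the form $p_u+y_u$.
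\end{proof}

\begin{prop}\label{onesided}
Let $b$ be admissible, and suppose that $\Lambda(b)$ has rank $r$ and embeds in $\Z^r$. Then $K(b)$ is ribbon.
\end{prop}

\begin{proof}
We proceed in three steps.

\textit{Step I. Removing the zero entries.} Consider the moves
\[ (\dots,x,0,y,\dots)\mapsto(\dots,x+y,\dots)\ ,\qquad (0,y,\dots)\mapsto(\dots) \ , \]
together with the analogue of the second one at the right end. They preserve the knot and the signature of $S$. After one move the string has length $2g-2$ and signature zero, so it has at most $g-1$ negative entries. A move lowers the number of negative entries by at most one, so exactly $g-1$ remain. In the first move one of $x,y$ is therefore negative, and $x+y\leq0$. Thus the new string is admissible. Iterating, we reach an admissible string $b'$ with no zero entry and $K(b')=K(b)$.

Now blow down vertices of weight $1$ in the positive-definite lattice $\Lambda(b)$ until none is left. Each blow-down replaces the lattice by the orthogonal complement of a unit vector. So the result still embeds in the standard lattice of its own rank. By uniqueness it is $\Lambda(b')$. We may thus assume that $b$ has no zero entry. We may also assume that $b$ is non-empty, as otherwise the knot is trivial.

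\textit{Step II. Computing $I$.} Let $-c_1,\dots,-c_g$ be the negative entries, forming $k$ runs. Let $s$ be the number of sign changes in $b$. The weights coming from the entries $+1$ add up to $2g+s$. Hence
\begin{equation}\label{Iformula}
I(\Lambda(b))=(s-g)-2k-\sum_{i=1}^g(2c_i-3)=(s-2k)-2\sum_{i=1}^g(c_i-1) \ .
\end{equation}
We have $s\leq2k$, with equality exactly when $b$ begins and ends with $+1$. So Theorem \ref{lisca} applies unless all entries are $\pm1$ and both end entries are $+1$.

\textit{Step III. The remaining case.} Here $-b$ is admissible, and \eqref{Iformula} gives $I(\Lambda(-b))=-2$. We will show that $S_+$ has an isotropic complement in $S(b)$. Since $S(-b)\cong-S(b)$, Lemma \ref{isotropic} then embeds $\Lambda(-b)$ in the standard lattice of its rank. By Theorem \ref{lisca} the mirror $K(-b)$ is ribbon, and hence so is $K(b)$.

Apply Lemma \ref{shape} with $n=0$, so that every positive vertex has type (I). Each $t_j$ has a left neighbour $u_j$ and a right neighbour $w_j$. There are two possible values for $a(u_j,j)$ if $\rho_{u_j}$ lies in the block $G_j$, and one otherwise; likewise for $w_j$. Choose $a(u_j,j)\neq a(w_j,j)$ whenever this is possible, and call $j$ \emph{collapsed} when it is not. For collapsed $j$, each of $u_j$ and $w_j$ has a single non-zero entry in $G_j$, at the same coordinate $a$.

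We claim that for collapsed $j$ there is a positive vertex $x_j$ with $\rho_{x_j}=e_f-e_a$ for some $f\in G_j$. Suppose first that no vertex other than $u_j,t_j,w_j$ involves $e_a$. Then $t_j-e_a$ is orthogonal to $e_a$ and to every vertex except $t_j$. As the vertices span $\mathbb{Q}^r$, it is the component of $t_j$ orthogonal to all the other vertices. That component has norm
\[ m_j+1-\frac1\lambda-\frac1\mu \ , \]
where $\lambda$ and $\mu$ are the negative continued fractions of the weights on the two sides of $t_j$, read outwards. Both strings begin with a weight at least $3$, so $\lambda,\mu>2$ and the norm exceeds $m_j$. But $t_j-e_a$ has norm $m_j$, a contradiction.

So some other positive vertex $x$ involves $e_a$. It is not adjacent to $t_j$. Therefore $\rho_x=\pm(e_a-e_f)$ with $f\in G_j$, and $x-\rho_x$ has entries in $\{0,1\}$ and vanishes on $G_j$. Assume the sign is $+$. Then
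\[ 0\geq x\cdot u_j=1+(x-\rho_x)\cdot u_j \ . \]
Hence the support of $x-\rho_x$ contains the unique negative coordinate of $u_j$ and none of its positive coordinates. The same holds for $w_j$. So the negative coordinate of either of $u_j,w_j$ is not a positive coordinate of the other. As they share $e_a$, this gives $u_j\cdot w_j\geq1$, whereas $u_j\cdot w_j=0$. So the sign is $-$, and the claim holds with $x_j=x$.

Order each block so that $e_{j,0}=e_{a(u_j,j)}$. Let $e_{j,m_j}$ be $e_{a(w_j,j)}$ if $j$ is not collapsed, and $e_f$ if it is. Then the vectors $y_u=u-o_u\in R$ are given by
\[ y_u=\begin{cases} \ \rho_u-\rho_{x_j} & \text{if } u=w_j \text{ with } j \text{ collapsed,}\\ \ \rho_u & \text{otherwise.}\end{cases} \]
By Lemma \ref{isotropic} the vectors $p_u+y_u$ span an isotropic sublattice $L$. Since $S_+$ is definite we have $L\cap S_+=0$, so the $y_u$ are linearly independent.

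The partial map $w_j\mapsto x_j$ on positive vertices has no cycle, because the $y_u$ along a cycle would add up to zero. Hence the $y_u$ and the $\rho_u$ differ by a unitriangular matrix, and they generate the same subgroup of $R$. Regard each $\rho_u=e_c-e_d$ as an edge joining $c$ to $d$. By independence these $g$ edges form a forest on $r=g+k$ vertices, which has $k$ components. Each component lies in a block, so the components are the blocks, and the $\rho_u$ generate $R$. Thus the $y_u$ form a basis of $S_-$. This says that $L$ is a complement of $S_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twobridge}]
Changing an entry from $1$ to $0$ untwists a positive Hopf band, and so turns a positive crossing into a negative one. A knot that becomes slice after at most $n$ such crossing changes is H-slice in $\#^n\CP$ \cite{CHH,MP}. So (3) implies (2), and clearly (2) implies (1).

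Assume (1). Theorem \ref{main} gives an embedding $\Lambda(b)\subset\Z^r\oplus\sqrt2\,\Z^n$. By Lemma \ref{shape} at most $n$ vertices have type (II). Let $b'$ be obtained from $b$ by changing the corresponding entries to $0$. Project the vertices of $\Lambda(b)$ to $\Z^r$. This lowers the weight of each vertex of type (II) by $2$. By the last statement of Lemma \ref{shape} it preserves all the other pairings. So the projected vectors have the Gram matrix of $\Lambda(b')$, and they are independent by Lemma \ref{tight}.

Thus $\Lambda(b')$ embeds in $\Z^r$, and in particular it has signature $r$. The difference \eqref{difference} is the same for $b$ and $b'$, so $\sign S(b')=0$ and $b'$ is admissible. By Proposition \ref{onesided} the knot $K(b')$ is ribbon, which is (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} \textsc{J.~Boninger and J.~E. Greene}, \emph{Special alternating knots are band prime}, Int. Math. Res. Not. (2024).

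\bibitem{Brod} \textsc{E.~Brod}, \emph{Rationally slice knots that are not biprojectively H-slice}, arXiv:2610.41996.

\bibitem{CHH} \textsc{T.~D. Cochran, S.~Harvey, and P.~Horn}, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol., 17 (2013).

\bibitem{DISST} \textsc{A.~Daemi, H.~Imori, K.~Sato, C.~Scaduto, and M.~Taniguchi}, \emph{Instantons, special cycles and knot concordance}, Geom. Topol., 29 (2025).

\bibitem{Donaldson} \textsc{S.~K. Donaldson}, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom., 26 (1987).

\bibitem{GL} \textsc{C.~McA. Gordon and R.~A. Litherland}, \emph{On the signature of a link}, Invent. Math., 47 (1978).

\bibitem{Greene} \textsc{J.~E. Greene}, \emph{Lattices, graphs, and Conway mutation}, Invent. Math., 192 (2013).

\bibitem{KT} \textsc{P.~K. Kim and J.~L. Tollefson}, \emph{Splitting the PL involutions of nonprime 3-manifolds}, Michigan Math. J., 27 (1980).

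\bibitem{KMRS} \textsc{A.~Kjuchukova, A.~N. Miller, A.~Ray, and S.~Sakall{\i}}, \emph{Slicing knots in definite 4-manifolds}, Trans. Amer. Math. Soc., 377 (2024).

\bibitem{Lisca} \textsc{P.~Lisca}, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol., 11 (2007).

\bibitem{Lisca3} \textsc{P.~Lisca}, \emph{On 3-braid knots of finite concordance order}, Trans. Amer. Math. Soc., 369 (2017).

\bibitem{MP} \textsc{C.~Manolescu and L.~Piccirillo}, \emph{From zero surgeries to candidates for exotic definite 4-manifolds}, J. Lond. Math. Soc., 108 (2023).

\bibitem{Milnor} \textsc{J.~W. Milnor}, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, Boston, 1968.

\bibitem{Neumann} \textsc{W.~D. Neumann}, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc., 268 (1981).

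\bibitem{Owens} \textsc{B.~Owens}, \emph{On slicing invariants of knots}, Trans. Amer. Math. Soc., 362 (2010).

\bibitem{OS} \textsc{P.~Ozsv\'ath and Z.~Szab\'o}, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math., 194 (2005).

\end{thebibliography}

\end{document}
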